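# Quasi-Polynomial Matrix Product Representation of Multi-Region Entanglement in Locally Scrambled Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far the multi-region entanglement generated by locally scrambled dynamics can be compressed. Akhtar and You proposed that the averaged purities of all $2^N$ regions of a qudit chain form a matrix product state of small bond dimension. We prove that bond dimension $\exp[O(\ln^2(N/\epsilon))]$ reproduces every one of these purities to relative error $\epsilon$, at any time, starting from a product state. The bound covers their entanglement feature Hamiltonian for every qudit dimension and every value of its parameters. It follows from a stronger statement: one matrix product operator of this size approximates the averaged evolution for all initial states at once. In continuous time the result extends to every integer Rényi index $n\ge2$. We also show that the operator needs bond dimension at least of order $\sqrt N$ for Haar random circuits, and exponential bond dimension for the swap circuit.

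## I. Introduction

Entanglement growth in chaotic systems is best understood for one or a few intervals, where domain wall and membrane descriptions apply [1–4]. A chain of $N$ qudits, however, has $2^N$ regions. The entanglement feature formalism [5,6] collects their ensemble-averaged purities into one vector, which obeys a linear equation when the dynamics is locally scrambled. Building on Ref. [7], Akhtar and You [8] proposed that this vector is a matrix product state (MPS) of small bond dimension $D$. They gave a $D=2$ ansatz, tested it numerically, and argued from the positivity of the entries [9] that compression should be typical. They left the proof open. Such representations have since been used for shadow tomography [10], for learning purities [11], and for contracting replica networks [12,13].

The rigorous bounds we know of cover only short and long times. Exact contraction of a circuit of depth $t$ gives $D=e^{O(t)}$. At depths beyond a constant times $N$, the circuit approaches a unitary design [14] and $D$ becomes bounded, as discussed in Ref. [12]. The general theory of imaginary-time evolution gives $\ln D=\tilde O\big(t^{2/3}+\sqrt{t\ln(N/\eta)}\big)$ for an error $\eta$ in norm [15]. But purities can be exponentially small in $N$, so controlling all entropies in this way requires $\eta=e^{-\Omega(N)}$. At $t\sim N$, while entanglement is still growing, all these bounds are exponential.

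In this work we prove a quasi-polynomial bound, uniform in time, with a relative error guarantee on every entry. The proof rests on three observations.

1. Local scrambling implies that an operator inserted into the replica network changes each purity by at most a bounded factor per site.
2. We can therefore discard domain wall histories that are too active in any box of a dyadic spacetime tiling.
3. Each remaining history can be cut in two along a line that meets only logarithmically many walls.

The expansion in walls is that of Refs. [1,3]. We handle its signs by treating the dynamics as a relatively bounded perturbation of a simple reference, an idea taken from Yarotsky [16]. Choosing the least active of many cuts is an idea from the area law proof of Arad, Kitaev, Landau and Vazirani [17].

Section II defines the models and states the bounds. Section III constructs the truncation and bounds its error, and Sec. IV bounds its bond dimension. Section V gives lower bounds. The remaining derivations are in the appendices.

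## II. Matrix Product Representation of the Entanglement Feature

### A. Multi-Region Entanglement and Replicas

Consider an open chain of $N\ge2$ qudits of dimension $d\ge2$. Let $|\Psi\rangle$ be a pure state of the chain and an arbitrary reference system, and let $R$ be a fixed, possibly empty, part of the reference. The chain evolves by a random unitary $U$. For an integer $n\ge2$ and any set of sites $A$, define

$$W(A)=\mathbb E\,\mathrm{Tr}\,\rho_{AR}^{\,n},\qquad S(A)=-\frac{\ln W(A)}{n-1}.\tag{1}$$

For $n=2$ this is the averaged entanglement feature of Ref. [8]. Throughout, entropy means the annealed quantity $S(A)$.

The *replica space* is the space of operators on $n$ copies of the chain, with the Hilbert–Schmidt inner product. It is a tensor product over sites. The averaged evolution $\mathcal U(X)=\mathbb E\,U^{\otimes n}XU^{\dagger\otimes n}$ acts on it, and

$$W(A)=\langle A|\,\mathcal U\,|\Psi^{(n)}\rangle .\tag{2}$$

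Here $\langle A|$ is a product vector, equal to the cyclic permutation of the copies on $A$ and to the identity elsewhere. The vector $|\Psi^{(n)}\rangle$ is obtained from $(|\Psi\rangle\langle\Psi|)^{\otimes n}$ by tracing out the reference against the cyclic permutation on $R$.

We write $|\sigma\rangle$ for the normalized operator that permutes the copies by $\sigma\in S_n$. On $\ell$ sites, distinct permutations have overlap at most $d^{-\ell}$. For two adjacent sites, $\Pi$ denotes the orthogonal projector onto the span of the $|\sigma\sigma\rangle$, and $P=1-\Pi$. Every averaged two-site gate $G$ satisfies $G\Pi=\Pi G=\Pi$.

### B. Locally Scrambled Quantum Dynamics

A random unitary is *locally scrambled* if its law is invariant under conjugation by products of on-site unitaries [6]. We treat two classes of dynamics, each with a constant $0<\gamma<1$.

**(i) Continuous time, any $n$.** Each bond is driven by its own locally scrambled process with independent stationary increments, such as Brownian motion or Poisson-timed gates. Then $\mathcal U=e^{-tH}$ with $H=\sum_i h_i$. We assume that the bond terms are Hermitian and satisfy

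$$\gamma P\le h_i\le P/\gamma .\tag{3}$$

This class contains the whole family of Ref. [8],

$$H_{\rm EF}=\sum_{\langle ij\rangle}\frac{1-Z_iZ_j}{2}\big(u-v(X_i+X_j)+wX_iX_j\big),\qquad g>0,\ \beta\ge0 .$$

Indeed, the coefficients given there can be rewritten as

$$(u,v,w)=g e^{-\beta}\,\frac{(d^2,\,d,\,1)}{d^2-1}+g\sinh\beta\;(1,\,0,\,-1).\tag{4}$$

The first term is generated by quantum Brownian dynamics [6,8]. The second is generated by swap gates applied at rate $g\sinh\beta$, with on-site Haar unitaries before and after each swap. For every $n$, both generators are positive semidefinite and annihilate the range of $\Pi$. By Schur–Weyl duality, the Brownian generator has no other kernel. Hence Eq. (3) holds.

**(ii) Brickwork circuits of depth $t$, $n=2$.** The gates are independent and locally scrambled, with $\|G-\Pi\|\le1-\gamma$. Haar gates have $G=\Pi$. The fractional swap gates of Ref. [8], twirled on both sides, qualify for every fraction $0<f<1$. With $y=\sin^2(\pi f/2)$, the transfer matrix given there has two further eigenvalues, $1-2y$ and $1-2y(1-y)\frac{d^2+1}{d^2-1}$. Both lie in $(-1,1)$.

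Below, $C$ and $c$ denote positive constants that depend only on $d$, $n$ and $\gamma$. Their values may change between occurrences.

### C. Bounds on the Bond Dimension

**Main result.** *For dynamics of class (i) or (ii), any $N$, any $t$ and any $0<\epsilon\le1/2$, there is a matrix product operator (MPO) $\tilde{\mathcal U}$ of bond dimension*

$$D\le\exp\!\big[C\ln^2(N/\epsilon)\big]\tag{5}$$

*such that, for every $\Psi$, $R$ and $A$,*

$$\big|\langle A|\tilde{\mathcal U}|\Psi^{(n)}\rangle-W(A)\big|\le\epsilon\,W(A).\tag{6}$$

*In class (ii) one can also achieve*

$$D\le (N/\epsilon)^{C}\,e^{C\ln^2(2t)} .\tag{7}$$

If $\Psi$ is a product state, then $|\Psi^{(n)}\rangle$ is a product vector. Contracting it with $\tilde{\mathcal U}$ and $\langle A|$ gives an MPS for $W(A)$ with bond dimension $D$. The moduli of its entries determine all $2^N$ entropies to within $2\epsilon$. An initial MPS of bond dimension $\chi$ multiplies $D$ by $\chi^{2n}$.

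We may also entangle each site maximally with its own reference qudit, and let $R$ consist of the partners of a region $A'$. This gives an MPO for the operator entanglement feature $W(A,A')$, with relative error $\epsilon$ on all $4^N$ entries. For $n=2$ these entries include, up to normalization, the operator-averaged out-of-time-order correlators [5,8].

## III. Truncation of Domain Wall Histories

### A. Cost of Local Insertions

Let $U=U_k\cdots U_1$ be a product of independent locally scrambled steps. A *dressing* of $\mathcal U$ is obtained by inserting generalized Pauli strings before, between or after the steps. The strings are chosen separately in each of the $2n$ copies of $U$ and $U^\dagger$.

We say that an operator $O$ has *cost at most $\kappa$* if it is a linear combination of dressings whose coefficients have total modulus at most $\kappa$. We claim that then

$$|\langle A|O|\Psi^{(n)}\rangle|\le\kappa\,W(A)\qquad\text{for all }\Psi,R,A.\tag{8}$$

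It suffices to treat one dressing. In copy $a$ the dressed unitary has the form $U^{(a)}=V_kU_k\cdots V_1U_1V_0$, where the $V_i$ are products of on-site unitaries. Moving all the $V_i$ to the left conjugates each step by a fixed product unitary. So $U^{(a)}$ has the same law as $V_k\cdots V_0\,U$.

Let $M_a$ be the coefficient matrix of $U^{(a)}|\Psi\rangle$ for the bipartition into $AR$ and its complement. A final product unitary does not change its singular values, so the Schatten norm obeys $\mathbb E\|M_a\|_{2n}^{2n}=W(A)$. Hölder's inequality, applied to the trace and then to the expectation, gives

$$\big|\mathbb E\,\mathrm{Tr}\,M_1M_2^\dagger\cdots M_{2n-1}M_{2n}^\dagger\big|\le\prod_{a=1}^{2n}\big(\mathbb E\|M_a\|_{2n}^{2n}\big)^{1/2n}=W(A).$$

The left side is the value of the dressed network, which proves Eq. (8).

Two rules follow. When they are used at several places, the costs multiply.

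- *Insertion.* Inserting an operator $O$ on $k$ sites costs at most $C^k\|O\|$. This holds because the Pauli insertions form an orthogonal basis of unitaries on the replica space.
- *Replacement.* Replacing a subcircuit $\mathcal G$ on $k$ sites by any operator $O$ on those sites costs at most $C^k\|O\|$.

To see the second rule, note that $\mathcal G$ fixes the identity permutation $|e\rangle$. In an orthonormal basis we therefore have $O=\sum_{a,b}O_{ab}\,|a\rangle\langle e|\,\mathcal G\,|e\rangle\langle b|$, and the insertion rule applies on both sides of $\mathcal G$.

### B. Cells and Walls

We group the sites into *cells*. For $n=2$ a cell is one site. For $n>2$ we fix $\ell$ with $d^\ell\ge4\,n!$ and use cells of between $\ell$ and $2\ell$ sites. From now on $\Pi$ and $P$ refer to two adjacent cells, and $N$ counts cells. Splitting the cells of an MPO back into sites changes $D$ by a constant factor.

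Our construction applies to a brickwork circuit of $T$ layers, whose averaged locally scrambled gates have the form

$$G=1-\delta\,(P-K),\qquad K=PKP,\qquad\|K\|\le1-c.\tag{9}$$

The parameter $0<\delta\le1$ is common to all gates, while $K$ may vary. Class (ii) has this form with $\delta=1$ and $K=G-\Pi$. Appendix B reduces class (i) to it.

On a cell the $|\sigma\rangle$ are linearly independent. Complete them to a basis by adding an orthonormal basis of their orthogonal complement, and call the basis elements *labels*. A pair of adjacent labels is a *wall* unless it equals $(\sigma,\sigma)$ for some permutation $\sigma$. Let $\|\cdot\|_1$ be the sum of the moduli of the coefficients in the label basis. Then

$$\big\|\Pi|ab\rangle\big\|_1\le4/5\qquad\text{for every wall }(a,b).\tag{10}$$

If $a$ or $b$ is not a permutation, the left side vanishes. For two distinct permutations and $n=2$, it equals $2d/(d^2+1)$. For $n>2$, the overlaps $\langle\sigma\sigma|ab\rangle$ sum to at most $1/4$, and so do the off-diagonal entries in each row of the Gram matrix of the $|\sigma\sigma\rangle$. The left side is then at most $1/3$.

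Let $Q$ be the operator, diagonal in the label basis, that equals one on walls and zero on other pairs. Since $P$ annihilates the other pairs, we have $P=Q-\Pi Q$ and $K=KQ$.

### C. Spacetime Tiling

Define the *depth* of layer $\tau$ by $r_\tau=\delta\min(\tau-1,\,T-\tau)$, and set

$$L_0=\lceil\ln(8NT/\epsilon)\rceil,\qquad L_j=2^jL_0 .$$

In each half of the circuit, the layers with $r<L_0$ form a *slab* of scale $0$. Those with $L_j/2\le r<L_j$ form a slab of scale $j\ge1$. There are $J\le C\ln(2T)$ slabs, and a slab of scale $j$ has at most $2L_j/\delta$ layers.

Within a slab of scale $j$, divide the cells into consecutive groups of $L_j$, the last of which may be shorter. The gates inside one group form a *box*. The gates on the bond between two groups form a *seam*. Boxes and seams are called *tiles*, and there are at most $2NT$ of them. We expand the gates as

$$G=(1-\delta Q)+\delta\,\Pi Q+\delta K\quad\text{in a box},\qquad G=1+\delta(K-P)\quad\text{in a seam}.\tag{11}$$

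In each case the first term is *idle* and the other terms are *events*.

A *history* chooses one term for every gate, and one label for every vertex $(y,\tau)$ of the grid of cells $1\le y\le N$ and times $0\le\tau\le T$. Its weight is the product of the corresponding matrix elements. An end cell with no gate in a layer keeps its label. The weights can be negative or complex. Summing them at fixed initial and final labels gives the matrix elements of $\mathcal U$.

A box gate is *active* if its input is a wall. In a history of nonzero weight, labels change only at events, and an inactive box gate has the same pair $(\sigma,\sigma)$ as input and output. The *load* of a tile is

$$Y=\#\{\text{events}\}+\delta\,\#\{\text{active box gates}\}.\tag{12}$$

Given a threshold $M$, a seam is *good* if $Y\le M$. A box is good if it has at most $M$ events of type $K$ and $Y\le\Lambda M$, where $\Lambda\ge1$ is a constant fixed in Appendix A. At scale $j$ we take $M=\lambda L_j$, with a constant $\lambda$ chosen below.

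We define $\tilde{\mathcal U}$ as the sum over the histories in which every tile is good.

### D. Truncation Error

We need the following estimate, proved in Appendix A. Take a box of at most $L$ cells and of any duration. Insert $k$ single-cell matrix units of the label basis between its layers, and let $\Xi$ be the operator obtained by summing over its bad histories. For every threshold $M\ge0$,

$$\|\Xi\|\le C^{L+k}e^{-cM}.\tag{13}$$

For a set $\mathcal B$ of tiles, let $\mathcal U_{\mathcal B}$ be the sum over the histories in which all tiles of $\mathcal B$ are bad, with no condition on the other tiles. By inclusion and exclusion,

$$\tilde{\mathcal U}-\mathcal U=\sum_{\mathcal B\ne\emptyset}(-1)^{|\mathcal B|}\,\mathcal U_{\mathcal B}.\tag{14}$$

We bound the cost of $\mathcal U_{\mathcal B}$ in three steps. Let $\mathcal S$ be the set of seams that belong to $\mathcal B$ or adjoin a box of $\mathcal B$. In all tiles outside $\mathcal B\cup\mathcal S$, the histories sum to the original gates.

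First, expand each event on $\mathcal S$ into products of two single-cell matrix units. The coefficients of one event have total modulus at most $C\delta$. Fix the *pattern*, meaning which seam gates are events and which matrix units they contribute. The gates of $\mathcal S$ have now disappeared, and only single-cell insertions remain. Each box of $\mathcal B$ acts as an operator $\Xi$ on its own cells.

Second, apply the replacement rule and Eq. (13) to these boxes. Apply the insertion rule to the matrix units that fall outside them. Relative to the circuit with the gates of $\mathcal S$ removed, this costs a factor $C$ per seam event and a factor $C^{L_j}e^{-c\lambda L_j}$ per box. The sum over the patterns of one seam costs at most

$$(1+C\delta)^{2L_j/\delta}\le e^{CL_j}.$$

If that seam belongs to $\mathcal B$, it has $Y>\lambda L_j$ events. Bounding the indicator of this condition by $e^{Y-\lambda L_j}$ gives $e^{CL_j-\lambda L_j}$ instead.

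Third, restore each removed gate by writing $1=G-\delta(K-P)$ and applying the replacement rule to the second term. This costs $1+C\delta$ per gate, hence $e^{CL_j}$ per seam.

Every box adjoins at most two seams, both of its own scale. So the cost of $\mathcal U_{\mathcal B}$ is at most the product of $e^{(C-c\lambda)L_j}$ over the tiles of $\mathcal B$, with $C$ and $c$ independent of $\lambda$. Choose $\lambda$ so that each factor is at most $e^{-L_j}\le e^{-L_0}$. By Eq. (14), $\tilde{\mathcal U}-\mathcal U$ has cost at most

$$(1+e^{-L_0})^{2NT}-1\le e^{\epsilon/4}-1\le\epsilon .$$

Together with Eq. (8), this proves Eq. (6) for the truncated circuit.

## IV. Schmidt Rank of the Truncated Evolution

### A. Choice of the Cut

An operator whose Schmidt rank across every cut is at most $D$ is exactly an MPO of bond dimension $D$, by successive Schmidt decompositions. We therefore fix the cut between cells $x$ and $x+1$ and bound the rank of $\tilde{\mathcal U}$ across it.

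For $\theta\in[0,1]$, define a path on the grid as follows. It crosses layer $\tau$ along the vertical edge in column

$$y_\tau=x+\lfloor\theta r_\tau\rfloor .$$

Consecutive columns differ by at most one, and are joined by a horizontal edge when they differ. The path runs from $(x,0)$ to $(x,T)$ and has at most $2T$ edges. Columns beyond $N$ carry a fixed dummy label. The paths are ordered from left to right by $\theta$, and at most $T^2+1$ of them are distinct.

Each gate is a plaquette of the grid and lies on one side of the path. A vertex shared by gates on opposite sides lies on the path. In a slab of scale $j$, all the paths stay within columns $x\le y<x+L_j$. They therefore touch at most five tiles of that slab, and every other tile lies on one side of all of them.

Call an edge a *jump* if its two labels differ. Fix a history of nonzero weight in which all tiles are good. We show that some path has few jumps.

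Set aside the horizontal edges on slab boundaries, on seams, and between columns $N$ and $N+1$. Any path has at most $CJ$ of these. Every other horizontal jump is the input or output of an active box gate in the same slab. Every vertical jump belongs to an event.

Now choose $\theta$ uniformly at random. A given vertical edge at depth $r>0$ is used with probability at most $1/r$. A horizontal edge between depths $r$ and $r+\delta$ is used only if $\theta\in[a/(r+\delta),\,a/r)$, where $a$ is an integer determined by the edge. This is possible only for $a\le r+\delta$, so the probability is at most $\delta/r$.

These two probabilities match the two terms in the load (12). Each gate has two edges of each kind, and $r\ge L_j/2$ for $j\ge1$. The mean number of remaining jumps in such a slab is thus at most

$$2\cdot\frac{2}{L_j}\cdot5\Lambda\lambda L_j=20\Lambda\lambda .\tag{15}$$

Consequently some path has at most $\nu=CJ$ jumps outside the two slabs of scale $0$. We call such a path *admissible*. Inside those two slabs every path has at most $CL_0$ jumps, since it touches $O(L_0)$ events and makes $O(L_0)$ horizontal steps.

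### B. Counting the Bond Indices

To each such history we attach a *record*, consisting of:

1. its leftmost admissible path;
2. the labels along that path;
3. for each tile touched by the paths, the numbers of events, of $K$ events and of active gates to the left of that path.

Once the record is fixed, the sum over histories factorizes. The weight is a product of a left and a right factor, since all shared labels are recorded. Goodness of a divided tile is a condition on its right part, since the counts in its left part are recorded.

It remains to impose that the recorded path is the leftmost admissible one. This says that every path to its left is inadmissible, which involves only labels on or to the left of the recorded path.

Finally, the initial and final labels of the cells $y\le x$ enter only the left factor, and those of the cells $y>x$ only the right factor. Each record therefore contributes one tensor product of operators across the cut. The Schmidt rank is at most the number of records.

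A path with at most $k$ jumps can be labelled in at most $(CT)^{k+1}$ ways, and here $k\le C(L_0+J)$. There are at most $15J$ recorded counts, each at most $NT$. Including the choice of the path, we obtain

$$\ln D\le C\ln^2(NT/\epsilon).\tag{16}$$

For $\delta=1$ the count improves. The path has only $O(L_0)$ vertices in the slabs of scale $0$, and these admit $C^{L_0}$ labellings. The rest of the path admits $(CT)^{CJ}$. A recorded count at scale $j$ is at most $\Lambda\lambda L_j$, which is at most $CT$ for $j\ge1$. Hence $\ln D\le CL_0+C\ln^2(2T)$, which is Eq. (7).

### C. Long Times

To remove $T$ from Eq. (16) we use convergence to the Haar average. This is known for random circuits [14], and follows quickly in our setting.

Treat the whole circuit, with $T\ge2$, as one box with threshold $M=\delta T/(4\Lambda)$. A uniform configuration $|\sigma\cdots\sigma\rangle$ never changes. A history that does not end in one has an active gate in every two consecutive layers. Its load is then at least $\delta\lfloor T/2\rfloor>\Lambda M$, so it is bad.

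Let $\Pi_N$ project orthogonally onto the span of the uniform configurations. Since $\Pi_N\mathcal U=\Pi_N$, Eq. (13) gives

$$\|\mathcal U-\Pi_N\|=\|(1-\Pi_N)\,\mathcal U\|\le C^Ne^{-c\delta T}.\tag{17}$$

By the replacement rule, the cost of $\mathcal U-\Pi_N$ obeys a bound of the same form. Whenever $\delta T\ge C(N+\ln(1/\epsilon))$, the operator $\Pi_N$ therefore satisfies Eq. (6). Its bond dimension is at most $(n!)^2$.

In class (ii), the remaining case has $T\le C(N+\ln(1/\epsilon))$, and Eq. (16) gives Eq. (5).

In class (i), Appendix B supplies a circuit of the form (9) that reproduces every $W(A)$ to relative error $\epsilon/3$, with

$$T\le CN^2(1+t)^2/\epsilon,\qquad \delta T\ge ct .\tag{18}$$

We approximate that circuit to relative error $\epsilon/3$. Either $t\ge C(N+\ln(1/\epsilon))$ and we use $\Pi_N$, or $T\le(N/\epsilon)^C$ and we use Eq. (16). This completes the proof of the main result.

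## V. Limits on Compression

Two examples, derived in Appendix C, show what cannot be improved. Both concern the operator feature $W(A,A')$ with $n=2$, $N\ge4t$ and $\epsilon=1/2$.

For the swap circuit at large depth $t$, any MPO with this accuracy has $D\ge e^{ct}$. All entries of $W$ are positive and the dynamics is locally scrambled, so these two properties alone do not imply compressibility. In particular, the condition $\|G-\Pi\|<1$ cannot simply be dropped.

For the Haar brickwork circuit at large even depth $t$, any such MPO has $D\ge c\sqrt t$. No fixed bond dimension can therefore replace Eq. (5). At fixed accuracy, the optimal worst-case bond dimension lies between $c\sqrt N$ and $N^{C\ln N}$.

## VI. Summary

We have shown that the annealed entropies of all regions of a locally scrambled chain can be stored, to any prescribed accuracy and at any time, with quasi-polynomially many parameters. This gives a rigorous form of the compression proposed in Ref. [8]. It holds for their whole Hamiltonian family, for the operator entanglement feature, and, in continuous time, for higher Rényi indices.

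The result stops short of polynomial bond dimension, and it does not establish the accuracy of the particular $D=2$ ansatz. The lower bounds concern the operator, so they leave room for much smaller $D$ when the initial state is a product. Our tensors are defined on an open chain and need not be translation invariant. We have proved that they exist, and finding them efficiently remains open.

## Appendix A: Derivation of the Box Estimate

We prove Eq. (13). The bad histories fall into two disjoint classes. Changing between the label basis and an orthonormal basis on $L$ cells costs a factor $C^L$ in norm. Each inserted matrix unit has operator norm at most $C$, and does not increase $\|\cdot\|_1$.

*More than $M$ events of type $K$.* Give each such event a complex weight $z$. The gate becomes

$$G(z)=\Pi+(1-\delta)P+z\delta K .$$

Since $K=PKP$ and $\|K\|\le1-c$, we have $\|G(z)\|\le1$ for $|z|\le1/(1-c)$. The box operator is therefore bounded by $C^k$ on this disc.

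The histories with exactly $m$ events of type $K$ sum to the coefficient of $z^m$. By Cauchy's estimate its norm is at most $C^k(1-c)^m$. Summing over $m>M$ gives at most $C^{k+1}e^{-cM}$. This step retains all cancellations between histories.

*At most $M$ events of type $K$, but $Y>\Lambda M$.* Here we take absolute values. Choose a constant $0<\zeta<1$ with $\zeta\|K|ab\rangle\|_1\le1/20$ for all labels and all gates. If $m$ is the number of $K$ events, the indicator of this class is at most

$$\zeta^{\,m-M}\,e^{(Y-\Lambda M)/20}.$$

Distribute the factor $\zeta^me^{Y/20}$ over the gates. For an inactive gate, the total outgoing absolute weight is one. For an active gate, Eq. (10) bounds it by

$$e^{\delta/20}\Big[1-\delta+\delta\,e^{1/20}\Big(\frac45+\frac1{20}\Big)\Big]\le e^{\delta/20}\Big(1-\frac{\delta}{10}\Big)\le1 .$$

From any initial labels, the total absolute weight of this class is thus at most $\zeta^{-M}e^{-\Lambda M/20}$. With $\Lambda=20(1+\ln(1/\zeta))$ this equals $e^{-M}$. Adding the two classes proves Eq. (13).

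## Appendix B: Reduction of Continuous Time to a Circuit

We may assume that $t>0$ and that there are at least two cells, since otherwise the result is trivial.

Share each microscopic bond term equally among the pairs of adjacent cells that contain it. This writes $H=\sum_b h_b$, where $h_b$ acts on two cells. Each $e^{-sh_b}$ is the average of a locally scrambled unitary.

By Eq. (3), $h_b$ is bounded above and below by constant multiples of the sum of the microscopic projectors $P$ within the two cells. A vector in the kernel of that sum is invariant under all nearest-neighbour unitaries, and hence under all unitaries on the two cells. By Schur–Weyl duality this kernel is the range of $\Pi$. Only finitely many cell sizes occur, so

$$\gamma'P\le h_b\le P/\gamma'$$

for a constant $0<\gamma'<1$.

Take $m$ steps of length $s=t/m$, with $\delta=s/\gamma'\le1$. Replace each $e^{-sH}$ by $e^{-sH_{\rm odd}}e^{-sH_{\rm even}}$. This gives $T=2m$ layers and $\delta T=2t/\gamma'$. Each gate has the form (9), with

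$$K=P-\frac{1-e^{-sh_b}}{\delta},\qquad 0\le K\le\Big(1-\frac{\gamma'^2}{2}\Big)P .$$

The bounds on $K$ follow from $a/2\le1-e^{-a}\le a$ for $0\le a\le1$.

To control the relative error, exchange the steps one at a time. Let $W'$ be the value of $W(A)$ when the current step is deleted. All other steps are locally scrambled. By the insertion rule, a product of $k$ terms $h_b$ placed at the deleted step contributes at most $C^kW'$ in modulus.

The power series of the exact step and of the split step agree through first order. In both, order $k$ contributes at most $(CNs)^kW'/k!$. For $CNs\le1/4$, the two values are therefore at least $W'/2$, and they differ by at most $CN^2s^2W'$.

After all $m$ exchanges, $\ln W(A)$ has changed by at most $CN^2t^2/m$. Choosing $m=\lceil CN^2(1+t)^2/\epsilon\rceil$ meets all these conditions and gives Eq. (18).

## Appendix C: Derivation of the Lower Bounds

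Arrange $W(A,A')$ as a matrix, with the variables to the left of a central cut indexing rows and the others indexing columns. An MPO gives a matrix of rank at most $D$.

Suppose that, after positive rescalings of rows and columns, an $m\times m$ submatrix has diagonal entries at least $1$ and off-diagonal row sums below $1/3$. Any approximation with relative error $1/2$ is then strictly diagonally dominant on this submatrix. It follows that $D\ge m$.

*Swap circuit.* At least $k=\lfloor t/2\rfloor$ qudits start to the left of the cut and end to its right. Let $A'$ range over subsets of the initial positions of $k$ such qudits, and $A$ over subsets of their final positions. Identify both with bit strings $a,a'\in\{0,1\}^k$. Then $W=d^{-\mathrm{dist}(a,a')}$, where dist is the Hamming distance.

The Gilbert–Varshamov bound provides $\lfloor2^{k/6}\rfloor$ strings at mutual distance at least $k/4$. Their submatrix has unit diagonal and off-diagonal row sums at most $2^{-k/12}$. Hence $D\ge\lfloor2^{k/6}\rfloor$ for $k\ge20$.

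*Haar circuit.* Take $A=[1,a]$, where the last layer has a gate on bond $a$. In each layer the wall moves one site to the left or right, with weight $\kappa=d/(d^2+1)$ [1]. For $A'=[1,\,a-t+2k]$ this gives

$$W=\kappa^t\sum_{j=0}^t\binom tj d^{-2|j-k|},$$

provided the wall cannot reach an end of the chain. If $|k-t/2|\le t/10$, log-concavity gives $\binom tj\le(3/2)^{|j-k|}\binom tk$. Therefore

$$\kappa^t\binom tk\le W\le3\,\kappa^t\binom tk .$$

Place the cut at a central bond $x$ that has a gate in the last layer. Put $\Delta=\lceil3\sqrt t\,\rceil$ and $m=\lfloor t/(20\Delta)\rfloor$. For $1\le i,j\le m$, choose

$$A_i=[1,\,x-2\Delta i],\qquad A'_j=[1,\,x+2\Delta(m-j)].$$

The index $i$ changes only left variables, and $j$ only right variables. Here $k=k_0+\Delta(i-j)$ with $k_0=t/2+\Delta m$. This lies in the required range, and $N\ge4t$ keeps the wall away from the ends.

The second difference of $\ln\binom tk$ in $k$ is at most $-1/t$. So for some real $\mu$,

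$$\binom t{k_0+y}\le\binom t{k_0}\,e^{\mu y-y^2/2t}.$$

The factor $e^{\mu\Delta(i-j)}$ and the overall constant can be removed by rescaling rows and columns. The diagonal entries are then at least $1$, and the others are at most $3e^{-9(i-j)^2/2}$. The off-diagonal row sums are below $0.07$, so $D\ge m\ge c\sqrt t$ for large $t$.
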